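\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fd}[2]{\frac{\delta #1}{\delta #2}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{WDVV equations and\\ bi-Hamiltonian formalism in matrix form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Va\v{s}\'{\i}\v{c}ek and Vitolo proved, with the help of computer algebra,
  that the WDVV equations in dimension $N=3$ are bi-Hamiltonian for every
  metric $\eta$. We give a short proof by hand. Both operators are written in
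  terms of the commutator with one multiplication matrix, and the Jacobi
  identity for their pencil follows from the invariance of the trace form. No
  normal forms or reciprocal transformations are needed. The same argument
  works for every $N\geq 3$, and so it also proves the conjecture of those
  authors.
\end{abstract}

\tableofcontents

\section{Introduction}

The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations express the
associativity of the algebra of primary fields of a two-dimensional topological
field theory. They entered the theory of integrable systems through the work of
B.A. Dubrovin \cite{D96}. This paper gives an elementary proof that they are
bi-Hamiltonian.

Let $\eta=(\eta_{\alpha\beta})$ be a constant real symmetric nondegenerate
matrix of order $N\geq3$, with inverse $(\eta^{\alpha\beta})$. The unknown is a
function $F(t^1,\dots,t^N)$ whose third derivatives satisfy
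$F_{1\alpha\beta}=\eta_{\alpha\beta}$. The WDVV equations require that the
product
\begin{equation}\label{eq:product}
  e_\alpha\cdot e_\beta=\eta^{\gamma\epsilon}F_{\epsilon\alpha\beta}\,e_\gamma
\end{equation}
on $\mathbb{R}^N$, whose unity is $e_1$, be associative. We do not assume that
$F$ is quasihomogeneous.

An evolutionary form of the equations is due to O.I. Mokhov \cite{M95} (see
\cite{FM96} for $N>3$). Put $x=t^2$, which is no restriction since $\eta$ is
arbitrary. Take as field variables $u^1,\dots,u^n$ the $n=N(N-1)/2$ derivatives
$F_{2\beta\gamma}$, $2\leq\beta\leq\gamma\leq N$. The WDVV equations express
the other third derivatives through these (see Section~\ref{sec:matrix}). The
identities $\partial_{t^\alpha}F_{2\beta\gamma}=\partial_xF_{\alpha\beta\gamma}$
then become the \emph{first-order WDVV systems}
\begin{equation}\label{eq:system}
  u^i_{t^\alpha}=\big(V^i_\alpha(\mathbf{u})\big)_x,\qquad \alpha=3,\dots,N.
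\end{equation}
We also set $V^i_2=u^i$. For $N=3$ there is one system, with $t=t^3$:
\begin{equation}\label{eq:three}
  a_t=b_x,\qquad b_t=c_x,\qquad c_t=\phi(a,b,c)_x,
\end{equation}
where the rational function $\phi$ depends on $\eta$.

For antidiagonal $\eta$, Ferapontov, Galv\~ao, Mokhov and Nutku \cite{FGMN}
found two compatible Hamiltonian operators for \eqref{eq:three}, homogeneous of
orders one and three. Further cases were treated in \cite{KN} and, for $N=4$,
in \cite{FM96,PV}. Mokhov and Pavlenko \cite{MP} determined which systems
\eqref{eq:three} have a local first-order operator. Va\v{s}\'{\i}\v{c}ek and
Vitolo \cite{VV} then showed that a compatible pair exists for $N=3$ and every
$\eta$, if the first-order operator is allowed a nonlocal tail of Ferapontov
type \cite{F95}. They conjectured that this holds in all dimensions. We prove
their theorem and their conjecture together.

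\begin{theorem}\label{th:main}
  For every $N\geq 3$ and every $\eta$ there are operators $A_1$, $A_2$,
  defined on a dense open subset of the space of field variables, with the
  following properties.
  \begin{enumerate}
  \item $A_2$ is a homogeneous third-order operator in canonical form,
    \begin{equation}\label{eq:A2form}
      A_2^{ij}=\partial_x\big(h^{ij}\partial_x+c^{ij}_ku^k_x\big)\partial_x,
      \qquad \det(h^{ij})\neq0.
    \end{equation}
  \item $A_1$ is a homogeneous first-order operator of Ferapontov type,
    \begin{equation}\label{eq:A1form}
      A_1^{ij}=g^{ij}\partial_x+\Gamma^{ij}_ku^k_x
      -\frac{\eta_{11}}{2}\sum_{\alpha,\beta=2}^N\eta^{\alpha\beta}\,
      (V^i_\alpha)_x\,\partial_x^{-1}\,(V^j_\beta)_x,
    \end{equation}
    with $\det(g^{ij})\neq0$. It is local if and only if $\eta_{11}=0$.
  \item $A_1$ and $A_2$ are Hamiltonian and compatible.
  \item Each system \eqref{eq:system} is Hamiltonian with respect to both
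    operators.
  \end{enumerate}
\end{theorem}

The case $N=3$ is the main result of \cite{VV}. There the local and the
nonlocal case are described as the orbits of two normal forms $\eta^{(1)}$ and
$\eta^{(2)}$ under linear changes that fix $e_1$. On these orbits
$\eta_{11}=0$ and $\eta_{11}\neq0$, respectively.

The proof in \cite{VV} reduces $\eta$ to a normal form, using theorems on
reciprocal transformations of Hamiltonian operators. It then quotes \cite{FGMN}
for $\eta^{(1)}$, while for $\eta^{(2)}$ the operators and their Schouten
bracket are obtained by computer. Two later developments are close to our
subject.
\begin{itemize}
\item Opanasenko and Vitolo \cite{OV} constructed the third-order operator for
  arbitrary $N$ and $\eta$, by an argument whose base cases are checked by
  computer. They left the existence of a compatible first-order operator as a
  conjecture.
\item Lorenzoni, Opanasenko and Vitolo \cite{LOV1,LOV2} derived algebraic
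  conditions for the compatibility of operators of orders one and three, by a
  long expansion of the Schouten bracket. In \cite{LOV1} they also computed
  first-order operators for particular $\eta$ with $N=4$, $5$.
\end{itemize}

Our proof uses none of these results, only linear algebra and integration by
parts. Let $U$ be the matrix of multiplication by $e_2$. On the variations of
$U$ the map $\ad_U=[U,\cdot\,]$ has an inverse $\rho$. With
$\pi=\rho\circ\ad_U$, the pair is
\begin{equation}\label{eq:pair}
  A_1=\partial_x\,\pi\,\partial_x^{-1}\,\pi^*\,\partial_x,\qquad
  A_2=\partial_x\,\rho\,\partial_x\,\rho^*\,\partial_x .
\end{equation}
One calculation with traces shows that $[A_1,A_1]$, $[A_1,A_2]$ and
$[A_2,A_2]$ all vanish.

Several ingredients have precedents. The multiplication matrices form
Dubrovin's Lax pair \cite{D96}. The factorization of third-order operators goes
back to \cite{BP,FPV14}, and their cubic nonlocal Hamiltonians to \cite{FPV18}.
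Our $A_2$ is built from the same data as the operator of \cite{OV}, and we
claim no novelty for it. The formula for $A_1$ was suggested by Ferapontov's
description of nonlocal operators as Dirac reductions of constant ones
\cite{F95}. Pairs made of $\partial_x^{\pm1}$ and commutators are familiar from
curve flows in symmetric spaces, see \emph{e.g.} \cite{Anco}. The alternating
sums of Section~\ref{sec:jacobi} are a version of the usual calculus of
functional multivectors \cite{Olver}.

Section~\ref{sec:prelim} fixes the conventions, and
Sections~\ref{sec:matrix} and~\ref{sec:proof} contain the whole proof.
Section~\ref{sec:complements} adds examples, the invariance of the pair for
$N=3$, and the commutativity of the systems \eqref{eq:system}.

\section{Preliminaries: the Schouten bracket}
\label{sec:prelim}

We work in the setting of \cite[Section~3.2]{LOV2}. Fields are smooth functions
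of $x\in\mathbb{R}$ that are equal to an arbitrary fixed constant outside a
compact set. A \emph{test covector} is a smooth compactly supported function
$\xi=(\xi_i(x))$ that does not depend on the fields, and we write
$\xi(W)=\xi_iW^i$. On compactly supported functions we put
\[
  \partial_x^{-1}\varphi(x)=\frac12\int\sgn(x-y)\,\varphi(y)\,dy .
\]
This operator is skew-adjoint, and
$\partial_x\partial_x^{-1}\varphi=\partial_x^{-1}\partial_x\varphi=\varphi$.

Let $A$ be a skew-adjoint operator, and let $A'[W]$ be its derivative with
respect to the fields in the direction $W$. The \emph{Schouten bracket} $[A,A]$
is the trivector whose value on test covectors is
\begin{equation}\label{eq:schouten}
  [A,A](\xi_1,\xi_2,\xi_3)=2\sum_{\mathrm{cyclic}}
  \int\xi_1\big(A'[A\xi_3]\,\xi_2\big)\,dx .
\end{equation}
The operator is \emph{Hamiltonian} if $[A,A]=0$. This is the Jacobi identity
for the associated bracket of functionals; see \cite[Section~7.1]{Olver} and,
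for nonlocal operators, \cite{CLV}. Two Hamiltonian operators are
\emph{compatible} if all their linear combinations are Hamiltonian.

A system $u_t=V_x$ is \emph{Hamiltonian with respect to $A$} if
$V_x=A\,\delta H/\delta u$ for some $H$. For the operator \eqref{eq:A2form}
this is understood as in \cite{FGMN,FPV18,VV}: the density of $H$ is a function
of $x$, $u^i$ and the potentials $b^i$, where $b^i_x=u^i$, and
\begin{equation}\label{eq:potential}
  \partial_x\fd{H}{u^i}=-\fd{H}{b^i}.
\end{equation}

\section{WDVV equations as matrix conservation laws}
\label{sec:matrix}

Let $\fp$ and $\fk$ be the spaces of $N\times N$ matrices that are,
respectively, self-adjoint and skew-adjoint with respect to $\eta$. Then
$[\fp,\fp]\subset\fk$ and $[\fk,\fp]\subset\fp$. The two spaces are orthogonal
complements for the trace form $\langle L,M\rangle=\tr(LM)$, which is therefore
nondegenerate on each of them. The expression
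$\langle L,[M,R]\rangle=\langle[L,M],R\rangle$ is alternating in $L$, $M$, $R$.

Let $V_\alpha$ be the matrix of multiplication by $e_\alpha$ in
\eqref{eq:product}, so that $\eta V_\alpha=(F_{\alpha\beta\gamma})_{\beta,\gamma}$,
and put $U=V_2$. We have $V_\alpha\in\fp$ and $V_\alpha e_1=e_\alpha$, and the
WDVV equations say that $[V_\alpha,V_\beta]=0$. The first row and column of
$\eta U$ are constant, and its other entries are the $u^i$. So the space of
field variables is the affine space
\[
  \mathcal{U}=\{U\in\fp : Ue_1=e_2\},\quad\text{with tangent space}\quad
  \fs=\{Y\in\fp : Ye_1=0\}.
\]
Note that $\dim\fs=n=\dim\fk$.

For $U\in\mathcal{U}$ let $\fz\subset\fp$ be the span of $I,U,\dots,U^{N-1}$.
Let $\Omega\subset\mathcal{U}$ be the open set where $e_1$ is a cyclic vector
of $U$ and the trace form is nondegenerate on $\fz$, that is, where
\begin{equation}\label{eq:generic}
  \det(e_1,Ue_1,\dots,U^{N-1}e_1)\neq0,\qquad
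  \det\big(\tr U^{j+k}\big)_{j,k=0}^{N-1}\neq0 .
\end{equation}

\begin{lemma}\label{lem:algebra}
  The set $\Omega$ is dense in $\mathcal{U}$. For $U\in\Omega$:
  \begin{enumerate}
  \item for each $\alpha$ there is exactly one matrix $V_\alpha(U)$ that
    commutes with $U$ and maps $e_1$ to $e_\alpha$, and these matrices form a
    basis of $\fz$;
  \item $\fp=\fs\oplus\fz$, and $\ad_U\colon\fs\to\fk$ is an isomorphism.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The determinants \eqref{eq:generic} are polynomials on $\mathcal{U}$, so for
  density it suffices to find one complex point where both are nonzero. Let
  $p_k$, $q_k$ be the coordinates of $e_1$, $e_2$ in a complex
  $\eta$-orthonormal basis. As the basis is rotated, $p_k$ and $p_jq_k-p_kq_j$
  ($j\neq k$) become holomorphic functions on the connected group
  $SO(N,\mathbb{C})$. None of them vanishes identically, since
  $e_1\wedge e_2\neq0$ and the basis vectors can be permuted up to sign. Hence
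  they are all nonzero in some basis. In that basis $U=\diag(q_k/p_k)$ is
  self-adjoint and maps $e_1$ to $e_2$, and \eqref{eq:generic} holds by
  Vandermonde's formula.

  Let $U\in\Omega$. The map $M\mapsto Me_1$ is an isomorphism
  $\fz\to\mathbb{R}^N$. This gives the basis $V_\alpha(U)$ and the splitting of
  $\fp$. A matrix that commutes with $U$ and kills $e_1$ kills every $U^ke_1$,
  so it is zero. This gives the uniqueness of $V_\alpha(U)$ and the injectivity
  of $\ad_U$ on $\fs$. Finally, $\dim\fs=\dim\fk$.
\end{proof}

The matrices $V_\alpha(U)$ commute with each other, so
$\eta(V_\alpha e_\beta,e_\gamma)=\eta(V_\alpha V_\beta V_\gamma e_1,e_1)$ is
totally symmetric. Thus on $\Omega$ the WDVV equations have exactly one
solution for the third derivatives in terms of $\mathbf{u}$, namely
$V_\alpha=V_\alpha(U)$, and the systems \eqref{eq:system} are
\begin{equation}\label{eq:matrixsystem}
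  U_{t^\alpha}=(V_\alpha)_x .
\end{equation}
From now on $U(x)$ takes values in $\Omega$ and equals a constant $U_0$ outside
a compact set.

\section{Bi-Hamiltonian formalism for arbitrary
  \texorpdfstring{$\eta$}{eta}}
\label{sec:proof}

By Lemma~\ref{lem:algebra} we can define two linear maps, which depend
rationally on $U$:
\[
  \rho=(\ad_U|_{\fs})^{-1}\colon\fk\to\fs,\qquad
  \pi=\rho\circ\ad_U\colon\fp\to\fs .
\]
The map $\pi$ is the projection onto $\fs$ along $\fz$. Let
$\rho^*\colon\fs^*\to\fk$ and $\pi^*\colon\fs^*\to\fp$ be the adjoints with
respect to the trace form. For $\zeta\in\fs^*$ we have
\begin{equation}\label{eq:adjoints}
  \pi^*\zeta=[\rho^*\zeta,U].
\end{equation}
We define $A_1$ and $A_2$ by \eqref{eq:pair}. Both are evidently skew-adjoint.

\subsection{The form of the operators}

\begin{proposition}\label{pr:form}
  Statements 1 and 2 of Theorem~\ref{th:main} hold.
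\end{proposition}

\begin{proof}
  By the Leibniz rule and the identity
  $\partial_x^{-1}\pi^*\partial_x=\pi^*-\partial_x^{-1}\pi^*_x$,
  \begin{align}
    A_2&=\partial_x\big(\rho\rho^*\partial_x+\rho\rho^*_x\big)\partial_x,
    \notag\\
    A_1&=\pi\pi^*\partial_x+\pi_x\pi^*-\pi_x\partial_x^{-1}\pi_x^* .
    \label{eq:expanded}
  \end{align}
  The form $h=\rho\rho^*$ is nondegenerate because $\rho$ is invertible. The
  map $\pi^*$ is an isomorphism onto the orthogonal complement of $\fz$ in
  $\fp$. The trace form is nondegenerate on $\fz$, hence on this complement,
  and so $g=\pi\pi^*$ is nondegenerate too.

  It remains to compute the tail. Let $E^\alpha\in\fp$ be the self-adjoint part
  of the map $v\mapsto v^\alpha e_1$:
  \begin{equation}\label{eq:E}
    E^\alpha v=\tfrac12\big(v^\alpha e_1
    +\eta(e_1,v)\,\eta^{\alpha\gamma}e_\gamma\big).
  \end{equation}
  For $Y\in\fp$ we have $\langle E^\alpha,Y\rangle=(Ye_1)^\alpha$. Therefore
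  \begin{equation}\label{eq:pi}
    \pi Y=Y-\sum_{\alpha=1}^N\langle E^\alpha,Y\rangle V_\alpha,\qquad
    \langle E^\alpha,E^\beta\rangle
    =\tfrac12\big(\delta^\alpha_1\delta^\beta_1
    +\eta_{11}\eta^{\alpha\beta}\big).
  \end{equation}
  Since $V_1=I$ is constant,
  $\pi_x=-\sum_{\alpha\geq2}(V_\alpha)_x\langle E^\alpha,\cdot\,\rangle$. So
  the last term of \eqref{eq:expanded} is the tail in \eqref{eq:A1form}.

  The tail is absent if $\eta_{11}=0$. To see that it is nonzero otherwise,
  note first that the block $(\eta^{\alpha\beta})_{\alpha,\beta\geq2}$ is
  nonzero, as $\eta^{-1}$ has rank $N>2$. Moreover, no nontrivial combination
  $M=\sum_{\alpha\geq2}m^\alpha V_\alpha$ with constant coefficients is locally
  independent of $U$. Indeed, such an $M$ would commute with every $Y\in\fs$,
  so that $YMe_1=0$, and $Y=\eta^{-1}\diag(0,1,\dots,1)$ gives $m^\alpha=0$.
\end{proof}

On covectors that do not have compact support, $A_1$ is always understood in
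its Ferapontov form \eqref{eq:expanded}.

\subsection{The Jacobi identity and compatibility}
\label{sec:jacobi}

\begin{proposition}\label{pr:jacobi}
  Every linear combination of $A_1$ and $A_2$ is Hamiltonian.
\end{proposition}

\begin{proof}
  Let $A=A_1+\lambda A_2$. Since
  $[A,A]=[A_1,A_1]+2\lambda[A_1,A_2]+\lambda^2[A_2,A_2]$, it is enough to prove
  that $[A,A]=0$ for $\lambda\neq0$.

  With a test covector $\xi$ we associate the matrix functions
  \[
    K=\rho^*\xi_x,\qquad P=\partial_x^{-1}[K,U],\qquad
    Z=\pi P+\lambda\rho K_x-P .
  \]
  The function $K$ has compact support. By \eqref{eq:pair} and
  \eqref{eq:adjoints} we have $A\xi=(Z+P)_x$. Since $\ad_U\rho=1$ and
  $\ad_U\pi=\ad_U$, we obtain
  \begin{equation}\label{eq:key}
    A\xi=Z_x-[U,K],\qquad [U,Z]=\lambda K_x .
  \end{equation}

  The derivatives of $\rho$ and $\pi$ in a direction $W\in\fs$ are
  $\rho'=-\rho\ad_W\rho$ and $\pi'=\rho\ad_W(1-\pi)$. We have $A'[W]=D-D^*$,
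  where
  $D=\partial_x(\pi'\partial_x^{-1}\pi^*+\lambda\rho'\partial_x\rho^*)\partial_x$,
  and
  \[
    D\xi=(\pi'P+\lambda\rho'K_x)_x=\big(\rho[Z,W]\big)_x .
  \]
  Let $K_j$, $Z_j$ correspond to $\xi_j$. One integration by parts gives
  \begin{equation}\label{eq:variation}
    \int\xi_1\big(A'[W]\xi_2\big)\,dx=
    -\int\Big(\langle K_1,[Z_2,W]\rangle-\langle K_2,[Z_1,W]\rangle\Big)dx .
  \end{equation}

  For matrix functions $L$, $M$, $R$ that depend linearly on $\xi$, set
  \[
    (L,M,R)=\sum_{\sigma\in S_3}\sgn\sigma
    \int\big\langle L_{\sigma(1)},[M_{\sigma(2)},R_{\sigma(3)}]\big\rangle\,dx .
  \]
  Put $W=A\xi_3$ in \eqref{eq:variation} and take the cyclic sum. By
  \eqref{eq:schouten} and \eqref{eq:key},
  \begin{equation}\label{eq:twoterms}
    [A,A](\xi_1,\xi_2,\xi_3)=2\,(K,Z,[U,K])-2\,(K,Z,Z_x).
  \end{equation}

  The expression $(L,M,R)$ is \emph{symmetric} in its three arguments, because
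  $\langle L,[M,R]\rangle$ is alternating. It also satisfies
  \[
    (dL,M,R)+(L,dM,R)+(L,M,dR)=0
  \]
  for $d=\ad_U$, by the invariance of the trace, and for $d=\partial_x$, if one
  of $L$, $M$, $R$ has compact support. In particular,
  \[
    2\,(L,M,dM)=-(dL,M,M),\qquad (dM,M,M)=0 .
  \]
  These two rules and the relation $[U,Z]=\lambda K_x$ give
  \begin{align*}
    2\,(K,Z,[U,K])&=-([U,Z],K,K)=-\lambda\,(K_x,K,K)=0,\\
    2\,(K,Z,Z_x)&=-(K_x,Z,Z)=-\lambda^{-1}([U,Z],Z,Z)=0 .
  \end{align*}
  All the integrands have compact support, and both integrations by parts
  involve a factor $K$. Hence \eqref{eq:twoterms} vanishes.
\end{proof}

\subsection{The Hamiltonians}

Let $B$ be the potential of $U$: it takes values in $\fp$, with $B_x=U$ and
$Be_1=xe_2$. The free entries of $\eta B$ are the $b^i$, and the variations of
$B$ lie in $\fs$.

\begin{proposition}\label{pr:hamiltonians}
  For each $\alpha\geq3$ there is a constant $C\in\fp$ such that
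  $Ce_1=-e_\alpha$ and $\langle C,V_\beta(U_0)\rangle=0$ for all $\beta$. The
  functionals
  \[
    H_2=\int\tr(CU)\,dx,\qquad H_1=\int\tr(CBUB)\,dx
  \]
  satisfy
  \[
    (V_\alpha)_x=A_1\fd{H_2}{u}=A_2\fd{H_1}{u}.
  \]
\end{proposition}

\begin{proof}
  The conditions on $C$ prescribe its scalar products with the $2N$ matrices
  $E^\beta$, $V_\beta(U_0)$, so it suffices to show that these are linearly
  independent. By \eqref{eq:E}, a nontrivial combination of the $E^\beta$ has
  the form $v\mapsto\eta(w,v)e_1+\eta(e_1,v)w$ with $w\neq0$. Its image
  contains the cyclic vector $e_1$ and has dimension at most $2<N$. So the
  image is not $U_0$-invariant, and the combination does not commute with
  $U_0$. This proves the independence.

  By \eqref{eq:pi} we have $\pi C=C+V_\alpha$, so that
  $(V_\alpha)_x=(\pi C)_x$.

  The covector $\xi=\delta H_2/\delta u=\langle C,\cdot\,\rangle|_{\fs}$ is
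  constant. By \eqref{eq:pi},
  $\pi^*\xi-C=-\sum_\beta\langle C,V_\beta\rangle E^\beta$. This function has
  compact support, and therefore equals $\partial_x^{-1}\pi^*_x\xi$. Now
  \eqref{eq:expanded} gives
  \[
    A_1\xi=\pi_x\pi^*\xi-\pi_x(\pi^*\xi-C)=(\pi C)_x .
  \]

  The variation of $\tr(CBB_xB)$ is, up to a total derivative,
  \[
    \big\langle\delta B,\;UBC-(BCB)_x+CBU\big\rangle
    =\big\langle\delta B,[U,[B,C]]\big\rangle
    =-\big\langle[U,\delta B],[B,C]\big\rangle .
  \]
  By \eqref{eq:potential}, the covector $\xi=\delta H_1/\delta u$ therefore
  satisfies $\rho^*\xi_x=[B,C]$. Hence $A_2\xi=(\rho[U,C])_x=(\pi C)_x$.
\end{proof}

Propositions~\ref{pr:form}, \ref{pr:jacobi} and~\ref{pr:hamiltonians} prove
Theorem~\ref{th:main}.

\section{Examples and complements}
\label{sec:complements}

Nothing in this section is needed for Theorem~\ref{th:main}.

\subsection{Dubrovin's normal forms, \texorpdfstring{$N=3$}{N=3}}

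For $\eta^{(1)}_{\alpha\beta}=\delta_{\alpha+\beta,4}$ we have $\phi=b^2-ac$ and
\begin{gather*}
  U=\begin{pmatrix}0&b&c\\1&a&b\\0&1&0\end{pmatrix},\qquad
  (g^{ij})=-\begin{pmatrix}
    -\frac32&\frac12a&b\\[2pt]
    \frac12a&b&\frac32c\\[2pt]
    b&\frac32c&2(b^2-ac)
  \end{pmatrix},\\
  h_{ij}\,du^idu^j=\tr\big([U,dU]^2\big)
  =2\big(-2b\,da^2+2a\,da\,db+2\,da\,dc+db^2\big),
\end{gather*}
where $(h_{ij})=(h^{ij})^{-1}$. Thus $(-A_1,2A_2)$ is the pair of \cite{FGMN}.

For $N=3$ and any $\eta$, write $V=V_3$. The tail of $-2A_1$ is
\[
  \eta_{11}\Big(\eta^{33}\,V^i_x\partial_x^{-1}V^j_x
  +\eta^{23}\big(V^i_x\partial_x^{-1}u^j_x+u^i_x\partial_x^{-1}V^j_x\big)
  +\eta^{22}\,u^i_x\partial_x^{-1}u^j_x\Big).
\]
The form $\eta^{(2)}$ differs from $\eta^{(1)}$ only in the entry
$\eta_{11}=\mu\neq0$. The three coefficients are then $-\mu^2$, $0$, $\mu$,
which are the values found by computer in \cite{VV}. The formula also
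reproduces the constants listed there for the normal forms of \cite{MP}.

\subsection{Invariance of the pair, \texorpdfstring{$N=3$}{N=3}}

An affine change of $(t^1,t^2,t^3)$ that fixes $e_1$ replaces $\eta$ by a
congruent matrix with the same $\eta_{11}$. By Theorem~\ref{th:main}, the new
system has a pair of the same form. This is the conclusion for which \cite{VV}
needs an invariance theorem. We now check that the new pair \eqref{eq:pair} is
in fact the transform of the old one.

The change may mix $x$ and $t$. We therefore regard the operators, as in
\cite{KKVV}, as maps from solutions of the adjoint linearized system to
solutions of the linearized system. Fix a solution of the WDVV equation with
$U\in\Omega$ in both coordinate systems. The closed form
$\omega=V_\alpha dt^\alpha$, the spaces $\fp$, $\fk$, $\fs$, $\fz$ and the
projection $\pi$ do not depend on the coordinates. A solution of the linearized
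system is a closed $\fs$-valued form $\delta\omega=\delta U\,dx+\delta V\,dt$
with $[U,\delta V]=[V,\delta U]$. The adjoint system is
\begin{equation}\label{eq:adjointsystem}
  \xi_t(Y)=\xi_x\big(\rho[V,Y]\big),\qquad Y\in\fs .
\end{equation}
It says that $\xi(\delta\omega)$ is a conservation law of the linearized
system, so $\xi$ transforms as an $\fs^*$-valued function.

\begin{proposition}
  Let $\xi$ solve \eqref{eq:adjointsystem}. For $k=1,2$, the variation
  $\delta U=A_k\xi$ is the $dx$-component of a solution $dY_k$ of the
  linearized system. This solution does not depend on the coordinates, up to
  the choice of the constants of integration in $A_1$.
\end{proposition}

\begin{proof}
  By \eqref{eq:adjointsystem}, $K=\rho^*\xi_x$ is the unique $\fk$-valued
  function with $d\xi=\langle[K,\omega],\cdot\,\rangle|_{\fs}$. So it does not
  depend on the coordinates. The matrix $M=[K_t,U]-[K_x,V]\in\fp$ is orthogonal
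  to $\fs$ because $d\xi$ is closed. It is orthogonal to $\fz$ because $U$ and
  $V$ commute with $\fz$. Hence $M=0$.

  It follows that locally $[K,\omega]=dP$, and we put $Y_1=\pi P$. Next put
  $Y_2=\rho K_x$. Then $[U,[V,Y_2]-K_t]=M=0$. The matrix $[V,Y_2]-K_t$ lies in
  $\fk$, while the centralizer of $U$ is $\fz\subset\fp$, so this matrix is
  zero. Thus $Y_2$ is the unique $\fs$-valued solution of $[\omega,Y_2]=dK$.

  Both $Y_k$ are now described without coordinates, and $(Y_k)_x=A_k\xi$. The
  form $[\omega,Y_2]=dK$ is closed. So is $[\omega,Y_1]=[\omega,P]$, because
  $[U,[K,V]]=[V,[K,U]]$. This means that $[U,(Y_k)_t]=[V,(Y_k)_x]$, so $dY_k$
  solves the linearized system.
\end{proof}

\subsection{Commutativity in higher dimensions}

In \cite{OV} the commutativity of the systems \eqref{eq:system} is verified by
computer in low dimensions and conjectured in general. It follows directly from
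Lemma~\ref{lem:algebra}.

\begin{proposition}
  The flows \eqref{eq:matrixsystem} commute for all $N$ and $\eta$.
\end{proposition}

\begin{proof}
  Differentiating $[U,V_\beta]=0$ along the flow $t^\alpha$ gives
  $[U,(V_\beta)_{t^\alpha}]=[V_\beta,(V_\alpha)_x]$. Hence
  \[
    \big[U,(V_\beta)_{t^\alpha}-(V_\alpha)_{t^\beta}\big]
    =[V_\beta,V_\alpha]_x=0 .
  \]
  Since $\ad_U$ is injective on $\fs$, we get
  $(V_\beta)_{t^\alpha}=(V_\alpha)_{t^\beta}$. The $x$-derivative of this
  identity is the claim.
\end{proof}

\section{Conclusions: the geometry of the pair}

Both operators come from the trace form. Its restriction to $\fk$ gives the
Monge metric $\tr([U,dU]^2)$ of $A_2$, and hence the quadratic line complex
associated with the WDVV equations in \cite{VV,OV}. Its restriction to the
orthogonal complement of the algebra $\fz$ in $\fp$ gives the metric of $A_1$.

The constants in the tail of $A_1$ are, up to sign, entries of the Gram matrix
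\eqref{eq:pi} of the linear constraints $Ue_1=e_2$. This explains the dichotomy
observed in \cite{MP,VV}: the operator is local exactly when the unity is a
null vector of $\eta$.

\end{document}
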